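\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\ba}{\boldsymbol a}
\newcommand{\bb}{\boldsymbol b}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\arabic{enumi})}}

\begin{document}

\title[A Hamiltonian flow which reduces the volume of torus orbits]
{One explicit Hamiltonian flow reduces the volume of almost all
Lagrangian torus orbits in ${\mathbb C}P^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Lagrangian torus; toric manifold; Hamiltonian isotopy;
Hamiltonian volume minimizing}
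\subjclass[2020]{Primary 53D12; Secondary 53D20}

\begin{abstract}
Iriyeh and Ono proved that, for $n\geq3$, almost no principal orbit of the
standard $T^n$-action on ${\mathbb C}P^n$ minimizes volume in its Hamiltonian
isotopy class. We give a short, self-contained proof of their theorem in its
precise form. It uses one Hamiltonian function of four homogeneous coordinates,
whose equations of motion are those of a harmonic oscillator. The same flow
yields their result on toric K\"ahler manifolds, and it settles some orbits in
${\mathbb C}P^n$ which their criterion leaves open.
\end{abstract}

\maketitle

\section{Introduction}

Among the simple closed curves on the round two-sphere which bound a disc of a
given area, the round circles are the shortest. Hamiltonian isotopies preserve
this area, so they cannot shorten a circle of latitude in $S^2=\C P^1$. The same
is true of a round circle in $\C$. Y.-G. Oh asked which Lagrangian submanifolds
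of higher dimension share this isoperimetric property.

\begin{dfn}[\cite{Oh1990}, \cite{Oh1993}]
Two closed Lagrangian submanifolds of a K\"ahler manifold $(M,\omega,J)$ are
\emph{Hamiltonian isotopic} if one is carried onto the other by the time-one map
of a compactly supported, possibly time-dependent, Hamiltonian function. We call
$L$ \emph{Hamiltonian volume minimizing} if $\vol(L')\geq\vol(L)$ for every $L'$
which is Hamiltonian isotopic to $L$.
\end{dfn}

The first candidates are the \emph{product tori}
\[
T(\bb):=\{z\in\C^n \mid |z_j|^2=b_j \text{ for all } j\},
\qquad \bb\in(\R_{>0})^n .
\]
Oh \cite{Oh1993} showed that they are Hamiltonian minimal and Hamiltonian
stable: along Hamiltonian deformations the first variation of the volume
vanishes and the second is non-negative. He conjectured that they are
Hamiltonian volume minimizing. Viterbo \cite[p.~419]{Viterbo} noticed that
$T(1,2,3)$ is a counterexample, because it is Hamiltonian isotopic to $T(1,2,2)$
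by Chekanov's classification \cite{Chekanov}.

The counterparts of the product tori in $\C P^n$, with its Fubini--Study
structure, are the principal orbits of the standard $T^n$-action. Let
$S\subset\C^{n+1}$ be the unit sphere and $p:S\to\C P^n$ the Hopf map. These
orbits are the Lagrangian tori
\[
L(\ba):=p(T(\ba)),\qquad
\ba\in\Delta^\circ:=\Big\{(a_0,\dots,a_n)\in(\R_{>0})^{n+1}\ \Big|\
\sum_{j=0}^n a_j=1\Big\}.
\]
All of them are Hamiltonian minimal and Hamiltonian stable, by a result of Ono
\cite{Ono}. The purpose of this article is to give a simpler proof of the
following

\begin{thm}[Iriyeh--Ono {\cite[Theorem 5]{IO}}]\label{thm:main}
Let $n\geq3$. For every $\ba$ in an open dense subset of $\Delta^\circ$ of full
measure, $L(\ba)\subset\C P^n$ is not Hamiltonian volume minimizing.
\end{thm}

More precisely, it is enough that $\ba$ has three distinct entries left after
one largest entry is deleted. This is \cite[Theorem 11]{IO}, and it is the form
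which we prove in Section 3.

The proof in \cite{IO} takes its isotopy from a theorem of Chekanov and Schlenk
\cite[Theorem 1.1]{CS}, which bounds the size of a ball in which two equivalent
product tori can be joined. The basic step of that theorem
\cite[Lemma 4.1]{CS} conjugates a unitary isotopy by a non-linear
symplectomorphism and estimates the region swept out. Iriyeh and Ono then
construct a Darboux ball at each fixed point of $\C P^n$, show that one of these
balls has enough room, and compare volumes by means of Abreu's symplectic
potential. A later way to obtain the isotopy is Brendel's theorem on symmetric
probes \cite[Theorem A]{Brendel}. There one reduces by an $(n-1)$-dimensional
subtorus, shows that the quotient is a two-sphere, and lifts a Hamiltonian
isotopy from it.

We replace these constructions by Hamilton's equations for the single function
\begin{equation}\label{eq:H}
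H(z)=\frac{\im(\bar z_0\bar z_1z_2z_3)}{|z_0z_3|},
\end{equation}
which are solved in a few lines in Section 2. Apart from this calculation, the
proof needs only the description of the Fubini--Study structure by the Hopf map
and a cut-off function. There is no auxiliary symplectomorphism to construct, no
chart to select, no ball to estimate and no reduced sphere to identify.

The pair of tori which we join is not new. Up to the order of the coordinates it
is the pair used in \cite{IO}, and it is also given by Brendel's theorem for a
probe in the direction $(1,1,-1,-1,0,\dots,0)$. The idea of twisting a unitary
rotation by an angle variable goes back to \cite{Chekanov} and \cite{CS}, and
both \cite{CS} and \cite{Brendel} view $L(\ba)$ as a quotient of a product
torus. What we add is the generator \eqref{eq:H} in closed form and the direct
verification which it permits.

Omitting the variable $z_0$ from \eqref{eq:H}, we also recover the second result
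of Iriyeh and Ono.

\begin{thm}[Iriyeh--Ono {\cite[Theorem 6]{IO}}]\label{thm:toric}
Every compact toric K\"ahler manifold of complex dimension $n\geq3$ has
infinitely many Lagrangian torus orbits which are not Hamiltonian volume
minimizing.
\end{thm}

This is done in Section 4. In Section 5 we iterate the flow to treat some orbits
in $\C P^n$ which \cite[Theorem 11]{IO} does not cover. Neither section is needed
for Theorem \ref{thm:main}.

\section{Product tori in $\C^{n+1}$ and an explicit flow}

From now on $n\geq3$. We give $\C^{n+1}$ the coordinates $z_j=x_j+iy_j$,
$0\leq j\leq n$, and the form $\omega_0=\sum dx_j\wedge dy_j$. Put
$\rho_j=|z_j|^2$ and, where $z_j\neq0$, $\theta_j=\arg z_j$. The Hamiltonian
vector field of a function $H$ is defined by $\omega_0(\,\cdot\,,X_H)=dH$. In
each factor, Hamilton's equations can be written in either of the forms
\begin{equation}\label{eq:Hamilton}
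\dot z_j=2i\frac{\partial H}{\partial\bar z_j}
\qquad\text{or}\qquad
\dot\theta_j=2\frac{\partial H}{\partial\rho_j},\quad
\dot\rho_j=-2\frac{\partial H}{\partial\theta_j}.
\end{equation}
The function \eqref{eq:H} is smooth on $W:=\{z_0z_3\neq0\}$, where it equals
\[
H=\im(u\bar z_1z_2)=\frac1{2i}(u\bar z_1z_2-\bar uz_1\bar z_2),
\qquad u:=e^{i(\theta_3-\theta_0)}.
\]
For $\ba=(a_0,\dots,a_n)\in(\R_{>0})^{n+1}$ we write
\[
d:=a_2-a_1,\qquad \ba':=(a_0+d,\ a_2,\ a_1,\ a_3-d,\ a_4,\dots,a_n).
\]

\begin{pro}\label{pro:flow}
The vector field $X_H$ is tangent to the spheres centred at the origin. If
$a_1<a_0$ and $a_2<a_3$, then its trajectories starting on $T(\ba)$ exist in $W$
for all time, and at time $\pi/2$ the flow maps $T(\ba)$ onto $T(\ba')$.
\end{pro}

\begin{proof}
We use the first form of \eqref{eq:Hamilton} for $j\neq0,3$ and the second for
$j=0,3$. Since $H$ does not involve $\rho_0,\rho_3,z_4,\dots,z_n$, the
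quantities $\theta_0,\theta_3,z_4,\dots,z_n$ are constant along the flow. In
particular, $u$ is constant. The remaining equations are
\[
\dot z_1=uz_2,\qquad \dot z_2=-\bar uz_1,\qquad
\dot\rho_0=-\dot\rho_3=2\re(u\bar z_1z_2).
\]
As $\dot\rho_j=2\re(\bar z_j\dot z_j)$, they give
$\dot\rho_0=\dot\rho_1=-\dot\rho_2=-\dot\rho_3$. Hence $\sum\rho_j$ is constant,
which is the first assertion. Moreover, the solution starting at $z\in T(\ba)$ is
\begin{equation}\label{eq:solution}
\begin{aligned}
z_1(t)&=z_1\cos t+uz_2\sin t, &\qquad \rho_0(t)&=a_0-a_1+|z_1(t)|^2,\\
z_2(t)&=z_2\cos t-\bar uz_1\sin t, &\qquad \rho_3(t)&=a_3-a_2+|z_2(t)|^2 .
\end{aligned}
\end{equation}
By the hypothesis, $\rho_0(t)$ and $\rho_3(t)$ are always positive, so the
solution never leaves $W$. At $t=\pi/2$ the pair $(z_1,z_2)$ has become
$(uz_2,-\bar uz_1)$, and therefore
$(\rho_0,\rho_1,\rho_2,\rho_3)=(a_0+d,a_2,a_1,a_3-d)$. For fixed $\theta_0$ and
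$\theta_3$, the arguments of $uz_2$ and $-\bar uz_1$ take all pairs of values,
so the image is the whole of $T(\ba')$.
\end{proof}

\section{Lagrangian torus orbits in $\C P^n$}

Rescaling the K\"ahler form does not affect Theorem \ref{thm:main}. We normalize
the Fubini--Study structure so that $p^*\omega_{\rm FS}=\omega_0|_S$. Then $p$
is a Riemannian submersion whose fibres are circles of length $2\pi$.

\subsection{The induced flow on $\C P^n$}

\begin{lem}\label{lem:isotopy}
If $\ba\in\Delta^\circ$ satisfies $a_1<a_0$ and $a_2<a_3$, then $L(\ba)$ is
Hamiltonian isotopic to $L(\ba')$ in $\C P^n$.
\end{lem}

\begin{proof}
The function \eqref{eq:H} is invariant under $z\mapsto e^{is}z$. So
$H=h\circ p$ on $S\cap W$ for a smooth function $h$ on the open set
$U:=p(S\cap W)$. Since $X_H$ is tangent to $S$, every $v$ tangent to $S\cap W$
satisfies
\[
\omega_{\rm FS}(p_*v,p_*X_H)=\omega_0(v,X_H)=dH(v)=dh(p_*v),
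\]
that is, $p_*X_H=X_h$. By Proposition \ref{pro:flow}, the flow of $h$ takes
$L(\ba)$ onto $L(\ba')$ in time $\pi/2$, sweeping out a compact set
$K\subset U$. Choose $\chi\in C_c^\infty(U)$ equal to $1$ near $K$. Then
$\frac\pi2\chi h$, extended by zero, is a smooth function on $\C P^n$ whose
time-one map takes $L(\ba)$ onto $L(\ba')$.
\end{proof}

\subsection{Volume of an orbit}

The torus $T(\ba)=p^{-1}(L(\ba))$ is a Riemannian product of circles of radii
$\sqrt{a_0},\dots,\sqrt{a_n}$. The restriction $p:T(\ba)\to L(\ba)$ is again a
Riemannian submersion with fibres of length $2\pi$. Hence
\begin{equation}\label{eq:volume}
\vol(L(\ba))=\frac{\vol(T(\ba))}{2\pi}=(2\pi)^n\sqrt{a_0a_1\cdots a_n}.
\end{equation}

\subsection{Proof of the main theorem}

Outside finitely many hyperplanes, the entries of $\ba\in\Delta^\circ$ are
pairwise distinct. Thus Theorem \ref{thm:main} is contained in the next
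statement.

\begin{thm}\label{thm:precise}
Let $\ba\in\Delta^\circ$. Suppose that, after one largest entry of $\ba$ is
deleted, the remaining entries take at least three distinct values. Then
$L(\ba)$ is Hamiltonian isotopic to an orbit of strictly smaller volume.
\end{thm}

\begin{rem}
The hypothesis is exactly that of \cite[Theorem 11]{IO}. The
${\bf e}_i$-action coordinates used there are, up to order, the numbers $a_j$
with $j\neq i$. They are required to take at least three distinct values and to
satisfy $\sum_{j\neq i}a_j+\max_{j\neq i}a_j\leq1$. This inequality says that
$a_i$ is a largest entry.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:precise}]
Permutations of the homogeneous coordinates preserve the K\"ahler structure, so
we may assume that $a_1<a_2<a_3\leq a_0$. By Lemma \ref{lem:isotopy}, $L(\ba)$
is Hamiltonian isotopic to $L(\ba')$. Since $d=a_2-a_1>0$, we have
\[
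a_0a_3-(a_0+d)(a_3-d)=d\,(a_0-a_3+d)>0 .
\]
The other entries of $\ba$ are only permuted, so \eqref{eq:volume} gives
$\vol(L(\ba'))<\vol(L(\ba))$.
\end{proof}

\section{The case of toric K\"ahler manifolds}

On $\{z_3\neq0\}\subset\C^n$, with coordinates $z_1,\dots,z_n$, consider the
function $\im(u\bar z_1z_2)$, where now $u=e^{i\theta_3}$. Let
$\bb\in(\R_{>0})^n$ satisfy $b_1<b_2<b_3$. By the calculation of Section 2, the
trajectories starting on $T(\bb)$ are given by \eqref{eq:solution}, with $\bb$
in place of $\ba$ and with $\rho_0$ omitted. At time $\pi/2$ the torus $T(\bb)$
has moved onto $T(\bb')$, where
\begin{equation}\label{eq:b}
\bb':=(b_2,\ b_1,\ b_3-b_2+b_1,\ b_4,\dots,b_n),
\qquad \prod_j b_j'<\prod_j b_j .
\end{equation}
On the way $\rho_1+\rho_2=b_1+b_2$, and hence $\rho_3\leq b_3+b_1$. So we may
cut off the Hamiltonian, without changing these trajectories, to have compact
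support in the open ball $\{|z|^2<2\sum_jb_j\}$. In particular, $T(\bb)$ is not
Hamiltonian volume minimizing in $\C^n$, which is \cite[Corollary 3]{IO}.

\begin{proof}[Proof of Theorem \ref{thm:toric}]
Let $M$ be the manifold and $x\in M$ the fixed point over a vertex of the moment
polytope. The representation of $T^n$ on $T_xM$ is unitary and faithful. Thus a
suitable unitary basis identifies $T_xM$ with $\C^n$ and $T^n$ with the group of
all diagonal unitary matrices. The equivariant Darboux theorem (see
\cite[\S22]{GS}) provides an equivariant symplectic embedding $\psi:B\to M$ of a
ball $B\subset T_xM$ centred at $0$, with $\psi(0)=x$ and $d\psi_0=\mathrm{id}$.

Fix $\bb$ as above. For small $\varepsilon>0$, the cut-off Hamiltonian which
moves $T(\varepsilon\bb)$ onto $T(\varepsilon\bb')$ is supported in $B$.
Transporting it by $\psi$ and extending it by zero, we see that the orbits
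$\psi(T(\varepsilon\bb))$ and $\psi(T(\varepsilon\bb'))$ are Hamiltonian
isotopic in $M$. The metric pulled back by $\psi$ is Euclidean at the origin, so
\eqref{eq:b} yields
\[
\lim_{\varepsilon\to0}
\frac{\vol(\psi(T(\varepsilon\bb')))}{\vol(\psi(T(\varepsilon\bb)))}
=\Big(\prod_j\frac{b_j'}{b_j}\Big)^{1/2}<1 .
\]
Hence, for all sufficiently small $\varepsilon$, the orbit
$\psi(T(\varepsilon\bb))$ is not Hamiltonian volume minimizing.
\end{proof}

\section{Remaining open problems}

Repeated use of Lemma \ref{lem:isotopy} narrows the list of undecided orbits in
$\C P^n$.

\begin{pro}\label{pro:rest}
Suppose that $L(\ba)\subset\C P^n$ is Hamiltonian volume minimizing, and put
$m=\min_ja_j$. Then one of the following holds.
\begin{enumerate}
\item At most two entries of $\ba$ are larger than $m$.
\item Up to order, $\ba=(m,\dots,m,\,m+d,\dots,m+d,\,m+kd)$ for some $d>0$ and
some positive integer $k$.
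\end{enumerate}
\end{pro}

\begin{proof}
Assume that at least three entries exceed $m$. By Theorem \ref{thm:precise},
those which remain after deleting a largest one have a common value $m+d$. We
may therefore order the entries so that $a_3$ is largest and
\[
(a_0,a_1,a_2,a_3)=(m+d,\ m,\ m+d,\ m+kd+r),
\]
where $k\geq1$ is an integer and $0\leq r<d$. We must show that $r=0$.

The exchange of $z_1$ and $z_2$ is a Hamiltonian diffeomorphism of $\C P^n$,
since $U(n+1)$ is connected and its action is Hamiltonian. Lemma
\ref{lem:isotopy} followed by this exchange replaces $(a_0,a_3)$ by
$(a_0+d,a_3-d)$ and keeps the other entries, provided that $a_0>m$ and
$a_3>m+d$. If $r>0$, this step can be performed $k$ times, and altogether it
lowers $a_0a_3$ by
\[
(m+d)(m+kd+r)-(m+d+kd)(m+r)=kd(d-r)>0 .
\]
By \eqref{eq:volume}, this contradicts the minimizing property.
\end{proof}

For example, Theorem \ref{thm:precise} does not apply to
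$\ba=\frac1{11}(3,1,3,4)$, but $L(\ba)\subset\C P^3$ is Hamiltonian isotopic to
the orbit $L(\frac1{11}(5,1,3,2))$, which has smaller volume.

\begin{prob}
Which of the orbits in (1) and (2) of Proposition \ref{pro:rest} are Hamiltonian
volume minimizing?
\end{prob}

When all entries are equal, $L(\ba)$ is the Clifford torus and this is Oh's
question \cite[p.~516]{Oh1990}, which to our knowledge is unanswered. Goldstein
\cite{Goldstein} has given explicit lower bounds for the volume in the
Hamiltonian isotopy class of that torus.

\end{document}
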